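\documentclass[11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\FF}{\mathscr F}
\newcommand{\Fi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
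\newcommand{\uu}{[\![u]\!]}

\begin{document}

\title[Floer cohomology at all slopes]{Floer cohomology of semiprojective toric manifolds\\ at all slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Hamiltonian Floer cohomology of a semiprojective toric manifold at every generic slope in the Lie algebra of the torus, together with all continuation maps. It is a Jacobian module, spanned by the lattice points in a translate of the support of the fan. Small and infinite slopes give presentations of quantum and symplectic cohomology, which Ritter and \v{Z}ivanovi\'c considered for Fano and CY manifolds; we need neither assumption. We deduce a formula for their filtration on quantum cohomology at all real periods. For weak+ monotone manifolds we also treat the equivariant theory, for all weights.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
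\tableofcontents

\section{Introduction}

\subsection{Motivation}
A Hamiltonian circle action on a closed symplectic manifold determines an invertible class in quantum cohomology \cite{Sei97}. McDuff and Tolman \cite{MT06} used these classes, and the relations between circles in a torus, to present the quantum cohomology of closed toric manifolds. On a closed manifold, Hamiltonian Floer cohomology is the same group for every Hamiltonian.

On a non-compact manifold $Y$ it depends on the slope of the Hamiltonian at infinity. Small slopes give $QH^*(Y)$, and the limit over large slopes is symplectic cohomology $SH^*(Y)$. Ritter \cite{R14,R16} extended Seidel's construction to convex manifolds, and presented both rings for a class of convex Fano toric manifolds. Ritter and \v{Z}ivanovi\'c \cite{RZ1,RZ2,RZ3} dispensed with convexity. They found that the intermediate slopes carry further invariants, namely a persistence module and a filtration of $QH^*(Y)$ by ideals.

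The main theorem of their paper \cite{RZ4} presents $QH^*(Y)$ and $SH^*(Y)$ for Fano and Calabi--Yau (CY) semiprojective toric manifolds. This describes the two ends of the persistence module. At integer slopes the continuation maps are powers of a rotation class. At the other slopes they have been studied by index calculations and spectral sequences, which give complete answers in examples.

We compute the whole persistence module, for every semiprojective toric manifold. The method is to let the slope be an arbitrary vector $\xi$ in the Lie algebra of the torus. Seidel's isomorphisms translate slopes by lattice vectors. So every lattice point $m$ for which $\xi+m$ is a positive slope provides a Floer class at slope $\xi$, the translate of the unit. We prove that these classes span, and that all relations between them come from quantum cohomology.

\subsection{A brief overview of the invariants}
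Throughout, $Y$ is a {\bf semiprojective toric manifold} of complex dimension $n$. This means a non-compact smooth quasi-projective toric variety whose fan $\Sigma$, in $N_\R=N\otimes\R\cong\R^n$, has convex $n$-dimensional support $\sigma$. Let $e_1,\dots,e_r$ be the ray generators and $D_1,\dots,D_r$ the toric divisors. Let $w^1,\dots,w^k\in N^\vee$ be the primitive inward normals to the facets of $\sigma$. Each $a\in N$ defines a $\C^*$-action $\Fi_a$. The complete and the contracting actions are labelled by
\[N_0=N\cap\sigma\qquad\text{and}\qquad N_+=N\cap\Int\sigma .\]
Fix an invariant K\"ahler form $\omega$, for the complex structure $I$, with a proper moment map $\mu$ onto the polyhedron $\Delta=\{x:\ip{x}{e_i}\ge\lambda_i\}$. Put
\[H_\xi=\ip{\mu}{\xi}\ \text{ for }\xi\in N_\R,\qquad h(\eta)=\min H_\eta\ \text{ for }\eta\in\sigma .\]
We work over the Novikov field $\K$ of series $\sum\kappa_jT^{t_j}$ with $\kappa_j\in\C$ and real $t_j\to\infty$. Its valuation ring is $\K_{\ge0}$, with maximal ideal $\K_{>0}$.

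The Floer theory of \cite{RZ1} assumes that $Y$ is {\bf weak+ monotone}: no spherical class of positive area has $2-n\le c_1<0$. This includes monotone manifolds, CY manifolds and all surfaces.

\begin{thm}[\cite{RZ1,RZ4}]\label{thm:RZ}
Let $Y$ be weak+ monotone. Each $a\in N_0$ has a rotation class $Q_{\Fi_a}\in QH^*(Y)$, and the classes $Q_a=T^{h(a)}Q_{\Fi_a}$ satisfy $Q_a\star Q_{a'}=Q_{a+a'}$. For $v\in N_+$, the algebra $SH^*(Y,\Fi_v)$ is the localisation of $QH^*(Y)$ at $Q_v$. If $Y$ is monotone, then $Q_{\Fi_{e_i}}=\mathrm{PD}[D_i]$, and $SH^*(Y,\Fi_v)$ is the Jacobian ring of $\sum T^{-\lambda_i}z^{e_i}$.
\end{thm}

Write $HF^*(\xi)$ for the Floer cohomology of Hamiltonians that agree with $H_\xi$ at infinity, up to a constant. For $v\in N_+$ and $p\ge0$, the invariants of \cite{RZ1} are
\begin{equation}\label{eq:filt}
SH^*(Y,\Fi_v)=\varinjlim_{\lambda\to\infty} HF^*(\lambda v),\qquad
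\FF_v^p=\bigcap_{\text{generic }\lambda\ge p}\ker\big(c^*_{\lambda v}:QH^*(Y)\to HF^*(\lambda v)\big).
\end{equation}

\begin{rmk}[Other manifolds]\label{rmk:virtual}
When $Y$ is not weak+ monotone, virtual counts are needed, and \cite{RZ1} does not define these groups. In Section~\ref{sec:virtual} we show that the relevant moduli spaces in $Y$ are also moduli spaces in a projective compactification. We then take their virtual counts from Fukaya--Oh--Ohta--Ono \cite{FOOO}. This is the meaning of our statements for such $Y$.
\end{rmk}

\subsection{Floer cohomology at arbitrary slopes}
Let $R=\K[N_0]$ be the semigroup algebra, with monomials $z^a$. Let $\J$ be the kernel of the algebra homomorphism
\[Q:R\to QH^*(Y),\qquad z^a\mapsto Q_a .\]

\begin{de}
A slope $\xi\in N_\R$ is {\bf generic} if $\ip{\xi}{w^j}\notin\Z$ for $j=1,\dots,k$. We write $\xi\le\xi'$ if $\xi'-\xi\in\sigma$. For any $\xi\in N_\R$, define two $R$-submodules of $\K[N]$:
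\[\M_\xi=\operatorname{span}\{z^m: m+\xi\in\sigma\},\qquad \I_\xi=\operatorname{span}\{z^m:m-\xi\in\Int\sigma\}.\]
\end{de}

The $\M_\xi$ are the {\bf conic modules} of Bruns--Gubeladze \cite{BG03}. We have $\M_0=R$, and $\I_0$ is the canonical module of $R$. For generic slopes there are continuation maps $HF^*(\xi)\to HF^*(\xi')$ when $\xi\le\xi'$, and Seidel isomorphisms $S_a:HF^*(\xi)\to HF^*(\xi+a)$ for $a\in N$.

\begin{thm}\label{thm:main}
Let $Y$ be any semiprojective toric manifold. Then $QH^*(Y)=R/\J$, and for every generic slope $\xi$ there is a canonical isomorphism
\[HF^*(\xi)\;\cong\;QH^*(Y)\otimes_R\M_\xi\;=\;\M_\xi/\J\M_\xi .\]
Under these isomorphisms, continuation maps are induced by the inclusions $\M_\xi\subset\M_{\xi'}$, and $S_a$ is multiplication by $z^{-a}$. For $\xi\in\sigma$, the map $c^*_\xi:QH^*(Y)\to HF^*(\xi)$ is induced by $R\subset\M_\xi$.
\end{thm}

\begin{rmk}
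The closest statement we know is algebraic. For rational $\xi$, let $G$ be the finite subgroup of the torus generated by $\exp\xi$. The mirror theorem of Coates--Corti--Iritani--Tseng \cite{CCIT} describes the orbifold quantum cohomology of $[Y/G]$ as a Jacobian ring. Its monomials are the points of $\sigma\cap(N+\Z\xi)$, so the twisted sectors are built from conic modules. We do not use that result, and we do not compare twisted sectors with Floer cohomology.
\end{rmk}

\subsection{Presentation by a superpotential}
Normalise the monomials of $R$ by $x^a=T^{-h(a)}z^a$, so that $x^a\mapsto Q_{\Fi_a}$. Put $x_i=x^{e_i}=T^{-\lambda_i}z^{e_i}$. Let $\widehat R$ be the ring of series $\sum\kappa_ax^a$ whose coefficients tend to zero in $\K$, and put $\widehat\M_\xi=\widehat R\otimes_R\M_\xi$. For $w\in N^\vee$ define $\partial_wz^m=\ip{m}{w}z^m$. We write $(\partial W)$ for the ideal generated by all $\partial_wW$.

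\begin{thm}\label{thm:jac}
Let $Y$ be any semiprojective toric manifold, and let $W=\sum x_i+(T^{>0}\text{-terms})\in\widehat R$ be Iritani's superpotential \cite{Iri17}. For generic $\xi$ and $v\in N_+$,
\[QH^*(Y)\cong\widehat R/(\partial W),\qquad HF^*(\xi)\cong\widehat\M_\xi/(\partial W)\widehat\M_\xi,\qquad SH^*(Y,\Fi_v)\cong\widehat R[z^{-v}]/(\partial W).\]
If $c_1(Y)$ is nef, the completions can be omitted and $W=\sum y_ix_i$, where the $y_i\in1+\K_{>0}$ solve
\begin{equation}\label{eq:mirror}
\log y_i=\sum_d\frac{(-1)^{d_i}(-d_i-1)!}{\prod_{j\ne i}d_j!}\;\prod_j\big(T^{-\lambda_j}y_j\big)^{d_j}.
\end{equation}
The sum is over $d\in\Z^r$ with $\sum d_je_j=0$, $\sum d_j=0$, $d_i<0$, and $d_j\ge0$ for $j\neq i$. It is empty if $Y$ is Fano.
\end{thm}

The first isomorphism is due to Iritani, and Smith \cite{Smi20} proved a version of it for the disc potential. The second is the new one. The third has the form conjectured in \cite[Rmk.1.8]{Smi20}, but we do not prove that $W$ equals the disc potential used there.

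\begin{rmk}[The CY case]
In \cite[Sec.1.5]{RZ4} the CY presentation is stated with all $y_i=1$. The factors $y_i$ are needed if $x_i$ is to represent the rotation class, as González--Iritani \cite{GI12} observed for closed nef manifolds. For $T^*\PP^1$, with $e_1+e_3=2e_2$, equation \eqref{eq:mirror} gives $y=(1,\,1+T^{\omega[\PP^1]},\,1)$. As $x_2\ne0$ in $QH^*(Y)$, the uncorrected relation $x_1+x_2+x_3=0$ fails.
\end{rmk}

It is asked in \cite[Sec.1.5]{RZ4} whether symplectic cohomology makes sense for complete actions that are not contracting. Vector slopes provide a definition.

\begin{cor}\label{cor:boundary}
For $v\in N_0$ put $SH^*(Y,\Fi_v)=\varinjlim_l HF^*(\eta+lv)$, where $l\in\Z_{\ge0}$ and $\eta\in\Int\sigma$ is small. This is the localisation of $QH^*(Y)$ at $Q_v$. It depends only on the smallest face of $\sigma$ containing $v$.
\end{cor}

\subsection{The filtration on quantum cohomology}
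The module $\I_{pv}\subset\I_0$ is the multiplier module of the monomial $z^v$ with exponent $p$ \cite{Bli04}. It determines the filtration \eqref{eq:filt}.

\begin{thm}\label{thm:filt}
Let $Y$ be any semiprojective toric manifold, $v\in N_+$ and $p\ge0$. Let $U_{pv}$ be the image of $\I_{pv}$ in the $QH^*(Y)$-module $\I_0/\J\I_0$. Then
\[\FF^p_v=(R\cap\J\M_{pv})/\J=\Ann(U_{pv}),\qquad \operatorname{codim}\FF_v^p=\dim U_{pv}.\]
\end{thm}

\begin{cor}\label{cor:filt}
\strut
\begin{enumerate}
\item If $\lfloor p'\ip{v'}{w^j}\rfloor\le\lfloor p\ip{v}{w^j}\rfloor$ for all $j$, then $\FF^{p'}_{v'}\subset\FF^p_v$. In particular $\FF_v^p$ depends only on these $k$ integers.
\item If $Y$ is CY, the codimension of $\FF_v^p\cap H^{2n-2}(Y)$ in $H^{2n-2}(Y)$ is $\#\{i:e_i\in pv+\Int\sigma\}$.
\end{enumerate}
\end{cor}

For toric manifolds, (1) strengthens the comparison theorem of \cite[Sec.1.4]{RZ4}, which needs the same inequalities without the integer parts. Section~\ref{sec:ex} works out the filtration for all contracting toric actions on resolutions of type $A$ and on Fano negative line bundles over projective space.

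\subsection{The equivariant theory}
A {\bf weight} $\rho=(\nu,b)\in N\times\Z$ makes $\theta\in\R/\Z$ act on loops by
\[(\theta\cdot x)(t)=\Fi_\nu(e^{2\pi i\theta})\,x(t-b\theta).\]
The weight $(a,b)$ of \cite{RZ3} for the action $\Fi_v$ is $\rho=(av,b)$. Write $E_\rho HF^*(\xi)$ for the $E^-$-version of equivariant Floer cohomology. It is a module over $\K\uu$, where $u$ is the class of the origin in $\C$ for the action of weight one.

\begin{thm}\label{thm:equiv}
Let $Y$ be weak+ monotone, $\rho=(\nu,b)$ any weight, and $\xi$ generic.
\begin{enumerate}
\item $E_\rho HF^*(\xi)$ is a free $\K\uu$-module. For small $\eta\in\Int\sigma$, it is the colimit under continuation maps of the modules
\[E_\rho HF^*(m+\eta)\cong E^-QH^*(Y,\Fi_{\nu-bm}),\qquad m\in N,\ m\le\xi .\]
For $b=0$ this says that $E_\rho HF^*(\xi)\cong E^-QH^*(Y,\Fi_\nu)\otimes_R\M_\xi$.
\item If $Y$ is monotone and $W=\sum x_i$, then
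\[E_\rho HF^*(\xi)\cong\M_\xi\uu\Big/\sum_{w\in N^\vee}\big(\partial_wW-u\ip{\nu}{w}-bu\,\partial_w\big)\M_\xi\uu ,\]
and continuation maps are induced by the inclusions.
\end{enumerate}
\end{thm}

The equivariant presentation in \cite{RZ4} concerns $b=0$, at small and infinite slopes. We do not treat the equivariant theory for manifolds that are not weak+ monotone.

\begin{ex}
For $Y=\C$ and $\lambda_1=0$, the relations in (2) are $z^{m+1}=(\nu+bm)u\,z^m$. For $\xi>0$, the unit therefore maps to $\prod_{1\le j<\xi}(\nu-bj)u$ times the generator. This is non-zero for all $\xi$ exactly when $\nu\notin b\Z_{\ge1}$, which is the condition for a free weight in \cite{RZ3}.
\end{ex}

\section{Floer theory for toric Hamiltonians}

\subsection{Slopes and $1$-orbits}
The letter $\gamma$ denotes a maximal cone of $\Sigma$, and $p_\gamma\in Y$ is the corresponding fixed point. The number of maximal cones is $\chi=\dim H^*(Y)$. When a cone $\gamma$ is given, $\xi_i$ denotes the coordinates of $\xi$ in the basis $\{e_i\in\gamma\}$ of $N$.

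Call $\xi$ {\bf irrational} if $\ip{\xi}{w}\notin\Z$ for all non-zero $w\in N^\vee$. Irrational slopes are generic and dense. They are preserved by $\xi\mapsto\pm\xi+a$ for $a\in N$. An irrational slope in $\sigma$ lies in the interior of a maximal cone.

Since $\Sigma$ is the normal fan of $\Delta$, we have $H_\eta(p_\gamma)\ge h(\eta)$ for $\eta\in\sigma$, with equality exactly when $\eta\in\gamma$. If $\eta\in\Int\gamma$, then $p_\gamma$ is the only minimum of $H_\eta$, and it is non-degenerate. Evaluating at $p_\gamma$ for a cone $\gamma$ containing $\eta+\eta'$ gives
\begin{equation}\label{eq:h}
h(\eta+\eta')\ge h(\eta)+h(\eta'),\quad\text{with equality if and only if $\eta,\eta'$ lie in a common cone.}
\end{equation}

Let $f_j:Y\to\C$ be the regular function given by the character $w^j$. The $w^j$ span the extremal rays of $\sigma^\vee$, so $H^0(Y,\mathcal O_Y)$ is finite over $\C[f_1,\dots,f_k]$. The affinisation map of $Y$ is projective, hence
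\[f=(f_1,\dots,f_k):Y\to\C^k\]
is proper. The fibre $f^{-1}(0)$ is the {\bf core}, and $Y$ deformation retracts onto it \cite[Sec.4.6]{RZ4}.

An {\bf admissible Hamiltonian} of slope $\xi$ is a non-degenerate Hamiltonian which differs from $H_\xi$ by a constant outside a compact set.

\begin{lm}\label{lm:orbits}
For generic $\xi$ there is an admissible Hamiltonian of slope $\xi$ whose $1$-orbits are the $\chi$ points $p_\gamma$, all in even degree. For irrational $\xi$ one can take $H_\xi$.
\end{lm}
\begin{proof}
In the chart $\C^n$ of $\gamma$, the time-one map of $H_\xi$ is diagonal with eigenvalues $e^{2\pi i\xi_i}$. These charts cover $Y$, which proves the second claim.

For generic $\xi$, the time-one map multiplies $f_j$ by $e^{2\pi i\ip{\xi}{w^j}}\ne1$, so its fixed points lie in the core. Let $\tau$ be a compactly supported torus-invariant function equal to $1$ near the core. The flow of $H_\xi+\tau H_\zeta$ preserves $\tau$. By compactness of the support, for small $\zeta$ all its $1$-orbits lie in the interior of $\{\tau=1\}$, where it is the flow of $H_{\xi+\zeta}$. Choose $\zeta$ so that $\xi+\zeta$ is irrational.
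\end{proof}

\subsection{The maximum principle and the energy}
We consider solutions $u:\R\times S^1\to Y$ of
\[\partial_su+J_{s,t}(\partial_tu-X_{H_s})=0,\]
with output $x_-$ at $s=-\infty$ and input $x_+$ at $s=+\infty$. If $H_s=0$ for large $s$, the input is a point, and $u$ extends over it. The next lemma is the argument of \cite[Sec.4.7]{RZ4}, applied to real slopes.

\begin{lm}\label{lm:max}
Let $K=\{|f_j|\le C\text{ for all }j\}$, where $C>0$. Suppose that outside $K$ we have $J=I$ and $X_{H_s}=X_{H_{\xi(s)}}$, with $\xi'(s)\in-\sigma$. Then a solution whose asymptotic orbits lie in $K$ stays in $K$. So does any holomorphic sphere that meets $K$.
\end{lm}
\begin{proof}
Put $g=f_j\circ u$. Where $|g|>C$ we have $\partial_sg+i\partial_tg+2\pi\ip{\xi(s)}{w^j}g=0$. Hence
\[(\partial_s^2+\partial_t^2)\log|g|=-2\pi\ip{\xi'(s)}{w^j}\ge0 .\]
The same subharmonicity holds near an input point and on spheres, where $g$ is holomorphic. By the strong maximum principle, $|g|$ cannot attain a maximum larger than $C$.
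\end{proof}

The {\bf topological energy} of a solution is
\begin{equation}\label{eq:energy}
\E(u)=\int u^*\omega+\int H_-(x_-)\,dt-\int H_+(x_+)\,dt=\int|\partial_su|^2\,ds\,dt-\int(\partial_sH_s)(u)\,ds\,dt .
\end{equation}
It depends only on the homotopy class of $u$, and it is additive under breaking and bubbling. By Lemma~\ref{lm:max}, a bound on $\E$ gives Gromov compactness.

Floer complexes are generated over $\K$ by $1$-orbits, and we count each solution with weight $T^{\E(u)}$. This differs from the usual weights by a rescaling of the generators.

\subsection{Continuation maps, Seidel maps and the unit}
The proof of Theorem~\ref{thm:main} uses only the following properties.

\begin{prop}\label{prop:floer}
For irrational slopes we have:
\begin{enumerate}
\item[(F1)] $HF^*(\xi)=\bigoplus_\gamma\K p_\gamma$. The continuation maps $c:HF^*(\xi)\to HF^*(\xi')$, for $\xi\le\xi'$, are compatible with composition.
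\item[(F2)] The isomorphisms $S_a:HF^*(\xi)\to HF^*(\xi+a)$ commute with $c$. They satisfy $S_aS_{a'}=S_{a+a'}$ and $S_ap_\gamma=\pm p_\gamma$.
\item[(F3)] The maps $c^*_\eta:QH^*(Y)\to HF^*(\eta)$, for $\eta\in\sigma$, are compatible with $c$. Writing $1_\eta=c^*_\eta(1)$, we have $c_\eta^*(Q_a)=S_{-a}1_{\eta+a}$ for $a\in N_0$.
\item[(F4)] $T^{-h(\eta)}1_\eta\in\bigoplus_\gamma\K_{\ge0}\,p_\gamma$. If $\eta=\sum_{e_i\in\gamma}\eta_ie_i$ with $0<\eta_i<1$, then $T^{-h(\eta)}1_\eta\equiv\pm p_\gamma$ modulo $\K_{>0}$.
\end{enumerate}
If $Y$ is weak+ monotone, the maps $c$, $S_a$, $c^*_\eta$ and the identities between them extend to all generic slopes.
\end{prop}
\begin{proof}[Proof for weak+ monotone $Y$]
Lemma~\ref{lm:max} provides the compactness needed for the constructions of \cite{HS95,Sei97,R14,RZ1}. As in \cite{RZ1}, transversality is achieved by perturbing the data in a compact set. The paths of slopes with given ends and $\xi'(s)\in-\sigma$ form a convex set, so continuation maps are well defined and compose. The differential vanishes by Lemma~\ref{lm:orbits}. This gives (F1).

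The map $S_a$ is induced by $u(s,t)\mapsto\Fi_a(e^{2\pi it})u(s,t)$. This adds $a$ to all slopes and transports $J$. It preserves $I$ and the right-hand side of \eqref{eq:energy}, so it preserves the weights. We choose $J$ for one irrational slope in each coset of $N$, and use its transports for the others. This gives (F2).

Let $\beta(s)$ decrease from $1$ for $s\ll0$ to $0$ for $s\gg0$. The map $c^*_\eta$ is the PSS map, which counts solutions for $H_s=\beta(s)H_\eta$ whose input point lies on a given locally finite cycle. By gluing, it is compatible with continuation. For $\eta=\eps v$, with $v\in N_+$ and $\eps$ small, the formula in (F3) is the definition of $Q_a$ in \cite[Sec.4.8--4.9]{RZ4}. Continuation gives it for all $\eta$.

For (F4) we adapt the argument of McDuff--Tolman \cite{MT06} at the minimum of a moment map. The class $1_\eta$ counts solutions for $\beta(s)H_\eta$ with no constraint at the input. For any compatible $J$, equation \eqref{eq:energy} reads
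\begin{equation}\label{eq:cap}
\E(u)=\int|\partial_su|^2+\int|\beta'(s)|\,H_\eta(u)\ \ge\ h(\eta).
\end{equation}
Equality holds only for the constant solution at the minimum $p_\gamma$, where $\gamma$ is the cone containing $\eta$. Bubbles and broken cylinders add positive energy.

Suppose that $0<\eta_i<1$ for all $i$. We claim that the constant solution is regular of index zero. The index does not depend on $J$. For $J=I$ the linearised operator is a sum of $n$ operators, each equivalent to $\bar\partial$ on $\mathcal O(-\lceil\eta_i\rceil)=\mathcal O(-1)$ over $\PP^1$. So the index is zero. An element of the kernel solves the same equation in the symplectic vector space $T_{p_\gamma}Y$, with $H_\eta$ replaced by its positive definite quadratic part. It has $\E=0$ by Stokes' theorem, so it vanishes by \eqref{eq:cap}. This proves the claim.

The differential is zero, so the cochain $1_\eta$ does not depend on the perturbation of the homotopy used to define it. Let that perturbation tend to zero. By Gromov compactness, no solutions with a given energy below $h(\eta)$ remain, and those of energy $h(\eta)$ converge to the constant one. When $0<\eta_i<1$, the implicit function theorem shows that there is exactly one of the latter.
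\end{proof}

\subsection{Removing the monotonicity assumption}\label{sec:virtual}
We now prove Proposition~\ref{prop:floer} for arbitrary $Y$, using the theory for closed manifolds.

\begin{thm}[\cite{FOOO}]\label{thm:FOOO}
On any closed symplectic manifold, virtual counts define the Floer complexes of non-degenerate Hamiltonians, continuation maps, and PSS isomorphisms from quantum cohomology. On cohomology, the PSS isomorphisms commute with continuation maps. The chain isomorphism induced by a Hamiltonian loop corresponds, via PSS, to quantum product by the Seidel element, which counts sections of the clutching bundle.
\end{thm}

We also use three features of that construction. First, each map is a sum of contributions indexed by homotopy classes, and the identities hold class by class. Second, a contribution vanishes if its compactified moduli space is empty, or if the input is a differential form that vanishes near the image of the evaluation map. Third, a moduli space consisting of one regular point counts $\pm1$.

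Embed $Y$ equivariantly in some $\PP^l$. As $f$ is proper, $Y$ is then closed in $\C^k\times\PP^l$. Resolve its closure in $\PP^k\times\PP^l$ equivariantly, without changing $Y$. We obtain a projective toric manifold $\overline Y$ and a map
\[\bar f:\overline Y\to\PP^k\qquad\text{with}\qquad\bar f^{-1}(\C^k)=Y .\]
The classes of the $D_i$ generate $H^*(Y)$ \cite{HS02}. So $H^*(\overline Y)\to H^*(Y)$ is surjective and $H_2(Y)\to H_2(\overline Y)$ is injective.

Fix an invariant K\"ahler form on $\overline Y$. Apply Theorem~\ref{thm:FOOO} to $I$ and the toric Hamiltonians with irrational slopes. We use only the linear homotopies for $\xi\le\xi'$, and the PSS homotopies for $\eta\in\sigma$. The equations involve only $I$ and the toric vector fields, so over $Y$ they are the equations considered above. The $1$-orbits are the fixed points of $\overline Y$, and the differentials vanish.

Let $\E'(u)$ be the topological energy of $\bar f\circ u$ in $\PP^k$, for the Fubini--Study form and the Hamiltonians
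\[H'_\xi[Z_0:\dots:Z_k]=\sum_{j\ge1}\ip{\xi}{w^j}\,|Z_j|^2/\|Z\|^2 .\]
We have $H'_\eta\ge0$ for $\eta\in\sigma$. By \eqref{eq:energy}, $\E'\ge0$ on all stable solutions. Moreover $\E'=0$ forces $\bar f\circ u$ to be independent of $s$, and constant on bubbles. Therefore:
\begin{equation}\label{eq:core}
\text{a stable solution with output in the core has $\E'=0$ if and only if it lies in the core.}
\end{equation}
On the other hand, Lemma~\ref{lm:max} applies for every $C>0$, so all stable solutions in $Y$ lie in the core. Hence the moduli spaces in $Y$ are exactly the moduli spaces in $\overline Y$ which have $\E'=0$ and output in $Y$.

Put $HF^*(\xi)=\bigoplus\K p_\gamma$, summing over the fixed points in $Y$. Define $c$ and $c^*_\eta$ by keeping the contributions of these moduli spaces, with weights $T^{\E}$ computed from $\omega$. The sums converge by Gromov compactness in $Y$. A class on $\overline Y$ that vanishes on $Y$ is represented by a form vanishing near the core. So $c^*_\eta$ descends to $H^*(Y;\K)$.

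Since $\E'$ is non-negative and additive, the $\E'=0$ part of a composite is the composite of the $\E'=0$ parts. By \eqref{eq:core}, the intermediate orbit lies in $Y$ whenever the output does. The Seidel maps preserve $\E$ and $\E'$, and we transport the auxiliary choices along cosets of $N$ as before. Thus (F1), (F2) and the first part of (F3) are inherited from $\overline Y$. The proof of (F4) given above applies with no perturbation.

For $a\in N_0$, a section of the clutching bundle of $\Fi_a$ is a solution for $\beta(s)H_a$ whose output is an arbitrary orbit of $\Fi_a$. The class $Q_a$ is determined by its pairings with cycles in the core, and these count the sections in $Y$ with output on the cycle. By \eqref{eq:core} and Lemma~\ref{lm:max}, they are the sections in $\overline Y$ with $\E'=0$ and the same constraint. So the $\E'=0$ part of the Seidel element of $\overline Y$ restricts to $Q_a$ on $Y$. The last part of (F3) now follows from Theorem~\ref{thm:FOOO}. This completes the proof of Proposition~\ref{prop:floer}.\qed

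\medskip
These section counts are Gromov--Witten invariants of a projective manifold, the clutching bundle of $\overline Y$. They agree with the algebraic invariants by \cite{LT99,Sie99}. Hence $Q_{\Fi_a}$ is the Seidel element of \cite[Sec.2.3]{Iri17}, in the non-equivariant limit. The relation $Q_a\star Q_{a'}=Q_{a+a'}$ holds for every $Y$ by the same reference.

If $Y$ is not weak+ monotone and $\xi$ is generic but not irrational, we define $HF^*(\xi)$ as the inverse limit of the $HF^*(\xi')$ over irrational $\xi'\in\xi+\Int\sigma$. The invariants \eqref{eq:filt} then make sense for all $Y$. Theorem~\ref{thm:main} shows that they do not depend on $\overline Y$, and that the two constructions agree when both apply.

\section{Floer cohomology at arbitrary slopes}

\subsection{Monomials as Floer classes}
For $z^m\in\M_\xi$ put $x_\xi^m=T^{-h(m+\xi)}z^m$, so that $x^a=x_0^a$. By \eqref{eq:h},
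\begin{equation}\label{eq:prod}
x^m_\xi\,x^{m'}_{\xi'}=T^{t}\,x^{m+m'}_{\xi+\xi'},\quad\text{where $t\ge0$, and $t=0$ if and only if $m+\xi$, $m'+\xi'$ lie in a common cone.}
\end{equation}
For irrational $\xi$ and each $\gamma$, define
\[m_\gamma=m_\gamma(\xi)=-\sum_{e_i\in\gamma}\lfloor\xi_i\rfloor\,e_i .\]
The coordinates of $m_\gamma+\xi$ lie in $(0,1)$. The lattice points $m$ with $m+\xi\in\gamma$ are the points $m_\gamma+a$ with $a\in N\cap\gamma$, and for these $x_\xi^m=x^ax_\xi^{m_\gamma}$. In particular the monomials $z^{m_\gamma}$ generate $\M_\xi$ over $R$.

Define a $\K$-linear map
\[\Phi_\xi:\M_\xi\to HF^*(\xi),\qquad z^m\mapsto S_{-m}1_{\xi+m}.\]
By (F1)--(F3), for $g\in\M_\xi$, $z^m\in\M_\xi$ and $q\in R$ we have
\begin{equation}\label{eq:Phi}
c\,\Phi_\xi(g)=\Phi_{\xi'}(g),\qquad S_a\Phi_\xi(g)=\Phi_{\xi+a}(z^{-a}g),\qquad \Phi_\xi(qz^m)=S_{-m}\,c^*_{\xi+m}(Q(q)).
\end{equation}
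The last identity shows that $\Phi_\xi$ vanishes on $\J\M_\xi$. So to prove Theorem~\ref{thm:main}, it remains to show that $Q$ is surjective and that $\Phi_\xi$ is bijective on $\M_\xi/\J\M_\xi$.

\begin{lm}\label{lm:basis}
For irrational $\xi$, the classes $\Phi_\xi(x_\xi^{m_\gamma})$ form a basis of $\bigoplus\K_{\ge0}\,p_\gamma$. This lattice contains all the classes $\Phi_\xi(x_\xi^m)$. In particular $\Phi_\xi$ is surjective.
\end{lm}
\begin{proof}
We have $\Phi_\xi(x^m_\xi)=S_{-m}(T^{-h(m+\xi)}1_{m+\xi})$. By (F2) and (F4) this lies in the lattice, and for $m=m_\gamma$ it is congruent to $\pm p_\gamma$ modulo $\K_{>0}$.
\end{proof}

\subsection{Small slopes}

\begin{lm}\label{lm:small}
The map $Q$ is surjective. If $\eta$ is irrational and $0<\ip{\eta}{w^j}<1$ for all $j$, then $\M_\eta=R$ and $\Phi_\eta$ is bijective on $R/\J$.
\end{lm}
\begin{proof}
The integer $\ip{m}{w^j}$ is at least $-\ip{\eta}{w^j}$ exactly when it is non-negative, so $\M_\eta=R$. By \eqref{eq:Phi}, $\Phi_\eta=c_\eta^*\circ Q$. So $c^*_\eta$ is surjective by Lemma~\ref{lm:basis}. Its source and target have dimension $\chi$, so it is bijective. Both claims follow.
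\end{proof}

Let $\zeta\in\Int\sigma$ be irrational. Then $\pm\eps\zeta$ is irrational for all but countably many $\eps$, and we consider only such $\eps$. For small $\eps>0$ we have $\M_{\eps\zeta}=R$ and $\M_{-\eps\zeta}=\I_0$. The points $m_\gamma(\pm\eps\zeta)$ do not depend on $\eps$: each is the sum of those $e_i\in\gamma$ with $\pm\zeta_i<0$. Let
\[A\subset R/\J\qquad\text{and}\qquad B\subset\I_0/\J\I_0\]
be the $\K_{\ge0}$-spans of the monomials $x^a$ with $a\in N_0$ and $a\in N_+$ respectively. By \eqref{eq:prod}, $A$ is a subring.

\begin{lm}\label{lm:limit}
The module $A$ is free with basis $\{x^{m_\gamma(\eps\zeta)}\}_\gamma$. If Theorem~\ref{thm:main} holds at the slopes $-\eps\zeta$, then $B$ is free with basis $\{x^{m_\gamma(-\eps\zeta)}\}_\gamma$.
\end{lm}
\begin{proof}
Let $\xi=\pm\eps\zeta$. By Lemma~\ref{lm:small}, or by hypothesis, $\Phi_\xi$ is bijective on $\M_\xi/\J\M_\xi$. By Lemma~\ref{lm:basis}, the $x^{m_\gamma}$ form a $\K$-basis of this quotient. Write $x^a=\sum\kappa_\gamma x^{m_\gamma}$ in it. The coefficients do not depend on $\eps$.

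By Lemma~\ref{lm:basis} again, $x^a_\xi$ is a $\K_{\ge0}$-combination of the $x_\xi^{m_\gamma}$. As $h$ is continuous, these elements differ from $x^a$ and $x^{m_\gamma}$ by powers of $T$ whose exponents tend to zero with $\eps$. Letting $\eps\to0$ gives $\kappa_\gamma\in\K_{\ge0}$.
\end{proof}

\begin{cor}\label{cor:aug}
For every maximal cone $\gamma$, we have $A=\K_{\ge0}\cdot1+\sum_{e_j\notin\gamma}x_jA$.
\end{cor}
\begin{proof}
Choose $\zeta\in\Int\gamma$, so that $m_\gamma(\eps\zeta)=0$. Let $\gamma'\ne\gamma$, and take coordinates $\zeta_i$ with respect to $\gamma'$. The corresponding basis element of $A$ is the product of those $x_i$ with $e_i\in\gamma'$ and $\zeta_i<0$. If all these $e_i$ belonged to $\gamma$, then $\zeta+\sum_{\zeta_i<0}|\zeta_i|e_i$ would lie in both $\Int\gamma$ and $\gamma'$, which is impossible. So one of the factors is an $x_j$ with $e_j\notin\gamma$.
\end{proof}

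\subsection{Proof of Theorem~\ref{thm:main}}
Suppose first that $\xi$ is irrational. By Lemma~\ref{lm:basis}, it suffices to show that the $\chi$ elements $x_\xi^{m_\gamma}$ span $\M_\xi/\J\M_\xi$.

Let $L$ be the $\K_{\ge0}$-span of all the $x^m_\xi$ in this quotient. It is an $A$-module by \eqref{eq:prod}, and
\[L=\sum_\gamma A\,x_\xi^{m_\gamma}.\]
By Lemma~\ref{lm:limit}, $L$ is finitely generated over $\K_{\ge0}$.

The only cone containing $m_\gamma+\xi$ is $\gamma$. So if $e_j\notin\gamma$, then $x_j\,x_\xi^{m_\gamma}\in\K_{>0}L$ by \eqref{eq:prod}. Corollary~\ref{cor:aug} now gives
\[L=\sum_\gamma\K_{\ge0}\,x_\xi^{m_\gamma}+\K_{>0}L .\]
By Nakayama's lemma, the $x_\xi^{m_\gamma}$ generate $L$, as required.

Now let $\xi$ be any generic slope. All irrational $\xi'\ge\xi$ sufficiently close to $\xi$ have $\M_{\xi'}=\M_\xi$. If $Y$ is not weak+ monotone, the result follows from the definition of $HF^*(\xi)$. If it is, then $\Phi_\xi$ is defined and satisfies \eqref{eq:Phi}. As $c\,\Phi_\xi=\Phi_{\xi'}$, the map $\Phi_\xi$ is injective on the $\chi$-dimensional space $\M_\xi/\J\M_\xi$. By Lemma~\ref{lm:orbits} its target has dimension $\chi$ too.\qed

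\section{Presentation of quantum, Floer and symplectic cohomology}

Let $|a|$ be the function on $\sigma$ which is linear on each cone and equals $1$ on each $e_i$. We use Iritani's mirror theorem in the following form.

\begin{thm}[{\cite{Iri17}}]\label{thm:Iri}
There are series $y_a=\sum_dy_{a,d}\,T^{\omega(d)}$, for $a\in N_0$, summed over effective curve classes $d$, such that
\[\sum_{a\in N_0}\ip{a}{w}\,y_a\,Q_{\Fi_a}=0\qquad\text{for all }w\in N^\vee .\]
Here $y_{a,0}$ is $1$ if $a$ is a ray generator and $0$ otherwise, and $y_{a,d}=0$ unless $|a|+c_1(d)=1$. If $c_1(Y)$ is nef, the $y_i=y_{e_i}$ satisfy \eqref{eq:mirror}.
\end{thm}

In the language of \cite{Iri17}, $(y_a)$ is the preimage of $0$ under the mirror map, and the displayed relation is the Jacobian relation in the non-equivariant limit. In the nef case the mirror map is read off from the $I$-function, and \eqref{eq:mirror} says that it vanishes. We put
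\[W=\sum_{a\ne0}y_ax^a .\]
Each class $d$ contributes to finitely many $y_a$, so $W\in\widehat R$. In the nef case only the ray generators occur.

\begin{proof}[Proof of Theorem~\ref{thm:jac}]
The lattice $A$ is free of finite rank, so $Q$ extends to a surjection $\widehat R\to QH^*(Y)$. It kills $(\partial W)$ by Theorem~\ref{thm:Iri}. To see that this is the whole kernel, we show that $\dim\widehat R/(\partial W)\le\chi$, by the usual $T$-adic lifting argument \cite{MT06,Smi20}.

If $a=\sum a_je_j$ in a cone containing $a$, then $H_a(p_\gamma)-h(a)=\sum a_j(H_{e_j}(p_\gamma)-\lambda_j)$. So the non-zero exponents in \eqref{eq:prod}, for $\xi=\xi'=0$, are bounded below by some $\delta>0$. Decrease $\delta$ so that $W\equiv\sum x_i$ modulo $T^\delta$.

Let $\widehat R_{\ge0}$ consist of the series with coefficients in $\K_{\ge0}$. Modulo $T^\delta$, it is the Stanley--Reisner ring of $\Sigma$ with coefficients in $\K_{\ge0}/T^\delta$, and the $\partial_wW$ are the linear relations. Over $\C$, the quotient of the Stanley--Reisner ring by the linear relations is $H^*(Y)$ \cite{HS02}. Choose monomials $b_1,\dots,b_\chi$ giving a basis of this quotient, and let $w$ run over a basis of $N^\vee$. Every $g\in\widehat R_{\ge0}$ can then be written as
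\begin{equation}\label{eq:step}
g=\sum_l\kappa_lb_l+\sum_w(\partial_wW)\,g_w+T^\delta g',\qquad\kappa_l\in\K_{\ge0},\quad g_w,g'\in\widehat R_{\ge0}.
\end{equation}
Iterating shows that the $b_l$ span $\widehat R/(\partial W)$. Hence $QH^*(Y)\cong\widehat R/(\partial W)$.

If $c_1(Y)$ is nef, then $|a+a'|\le|a|+|a'|$. The Stanley--Reisner ring is graded by $|a|$. So if $g$ involves only monomials with $|a|\le d$, we can choose $g'$ with the same bound and the $g_w$ with bound $d-1$. The iteration then converges in finite-dimensional subspaces of $R$, and $QH^*(Y)\cong R/(\partial W)$.

Tensoring over $R$ with $\M_\xi$ gives the second isomorphism, by Theorem~\ref{thm:main}. The third follows because $\bigcup_\lambda\M_{\lambda v}=\K[N]=R[z^{-v}]$. It identifies $c^*:QH^*(Y)\to SH^*(Y,\Fi_v)$ with localisation at $Q_v$. In the weak+ monotone case it therefore respects products, by Theorem~\ref{thm:RZ}. For other $Y$ we use it to define the product.
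\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:boundary}]
We have $\M_{\eta+lv}=z^{-lv}R$, so the limit is $QH^*(Y)\otimes_RR[z^{-v}]$. If $F$ is the smallest face of $\sigma$ containing $v$, then $R[z^{-v}]=\K[N\cap(\sigma+\R F)]$.
\end{proof}

\section{The filtration on quantum cohomology}

\subsection{A perfect pairing}
For generic $\xi$, multiplication in $\K[N]$ maps $\M_\xi\times\M_{-\xi}$ into $\I_0$. Put $e_\gamma=\sum_{e_i\in\gamma}e_i$.

\begin{lm}\label{lm:pair}
There is a linear functional $\theta$ on $\I_0/\J\I_0$ such that, for every irrational $\xi$, the pairing
\[\M_\xi/\J\M_\xi\times\M_{-\xi}/\J\M_{-\xi}\to\K,\qquad(g,g')\mapsto\theta(gg'),\]
is perfect.
\end{lm}
\begin{proof}
Apply Lemma~\ref{lm:limit} with $\zeta\in\Int\gamma$. Then $m_\gamma(-\eps\zeta)=e_\gamma$, so $x^{e_\gamma}$ belongs to a basis of $B$. Thus each $x^{e_\gamma}$ is non-zero in the complex vector space $B/\K_{>0}B$. We can therefore choose a $\K_{\ge0}$-linear map $\theta:B\to\K_{\ge0}$ for which all the $\theta(x^{e_\gamma})$ are units. Extend it $\K$-linearly.

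Consider the product of the basis elements $x_\xi^{m_\gamma(\xi)}$ and $x_{-\xi}^{m_{\gamma'}(-\xi)}$. By \eqref{eq:prod}, it lies in $\K_{>0}B$ if $\gamma\ne\gamma'$. If $\gamma=\gamma'$ it equals $x^{e_\gamma}$, because $-\lfloor t\rfloor-\lfloor-t\rfloor=1$ for $t\notin\Z$. So the matrix of the pairing is invertible over $\K_{\ge0}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:filt} and Corollary~\ref{cor:filt}}
The kernel of $c^*_{\lambda v}$ grows with $\lambda$, and $\M_{\lambda v}=\M_{pv}$ for $\lambda\ge p$ close to $p$. So Theorem~\ref{thm:main} gives $\FF_v^p=(R\cap\J\M_{pv})/\J$.

Choose an irrational $\xi\in pv+\Int\sigma$ close to $pv$. Then $\M_\xi=\M_{pv}$ and $\M_{-\xi}=\I_{pv}$. By Lemma~\ref{lm:pair}, an element $g\in R$ lies in $\J\M_{pv}$ if and only if $\theta(g\,\I_{pv})=0$.

The same lemma, at a small slope, shows that $\theta$ pairs $R/\J$ perfectly with $\I_0/\J\I_0$. For this pairing we have just shown that $\FF_v^p=U_{pv}^\perp$, which gives the codimension. As $U_{pv}$ is a submodule, $\theta(gU_{pv})=0$ is equivalent to $\theta(RgU_{pv})=0$, hence to $gU_{pv}=0$. So $U_{pv}^\perp=\Ann(U_{pv})$. This proves the theorem.

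The module $\M_{pv}$ is spanned by the $z^m$ with $\ip{m}{w^j}\ge-\lfloor p\ip{v}{w^j}\rfloor$ for all $j$. This proves (1).

If $Y$ is CY, then $|a|$ is linear and grades $R$. The ideal $\J=(\partial W)$ is generated in degree one, and the degree $d$ part of $R/\J$ is $H^{2d}(Y;\K)$. All $x^{e_\gamma}$ have degree $n$, so we may take $\theta$ to vanish in the other degrees. Then $H^{2n-2}(Y;\K)$ is dual to the degree one part of $\I_0/\J\I_0$. As $\J\I_0$ starts in degree two, that part has as a basis the $z^{e_i}$ with $e_i\in\Int\sigma$. Those with $e_i\in pv+\Int\sigma$ span the degree one part of $U_{pv}$. This proves (2).\qed

\section{The equivariant theory}

In this section $Y$ is weak+ monotone. The equivariant complex is $CF^*(H)\uu$, with a differential that reduces modulo $u$ to the Floer differential \cite{LJ20,LJ21,RZ3}. Outside a compact set we use the data $(H_\xi,I)$, which is invariant for every weight. So Lemma~\ref{lm:max} supplies the compactness needed for the constructions of those papers. For generic slopes they give continuation maps, PSS maps $E^-QH^*(Y,\Fi_\nu)\to E_{(\nu,b)}HF^*(\eta)$ for $\eta\in\sigma$, and Seidel isomorphisms
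\[S_a:E_{(\nu,b)}HF^*(\xi)\to E_{(\nu+ba,b)}HF^*(\xi+a),\]
see \cite[Appendix A]{RZ3}. These maps are $\K\uu$-linear. The identities for compositions and commutation with continuation maps hold as before, and modulo $u$ we recover the non-equivariant maps.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
For the Hamiltonian of Lemma~\ref{lm:orbits}, the equivariant differential vanishes by parity. So $E_\rho HF^*(\xi)$ is free of rank $\chi$, and its reduction modulo $u$ is $HF^*(\xi)$.

(1) Choose $\eta$ so that each $\ip{\eta}{w^j}$ is positive and smaller than the fractional part of $\ip{\xi}{w^j}$. Then $m+\eta\le\xi$ for all lattice points $m\le\xi$. The PSS map at slope $\eta$ is an isomorphism, since it is one modulo $u$. Composing with $S_m$ gives the displayed isomorphisms.

Let $C$ be the colimit. As $\M_\xi$ is finitely generated, there is a finite set of lattice points $m'\le\xi$ such that every $m\le\xi$ is below one of them. So $C$ is finitely generated over $\K\uu$. Colimits commute with tensor products, so Theorem~\ref{thm:main} gives
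\[C/uC=QH^*(Y)\otimes_R\operatorname*{colim}_{m\le\xi}z^{-m}R .\]
The colimit on the right is $\M_\xi$. Indeed, the coefficient of a monomial $z^{m'}$ is the colimit of the constant diagram $\K$ over the set $\{m:-m'\le m\le\xi\}$. This set is empty if $z^{m'}\notin\M_\xi$, and otherwise has the least element $-m'$.

So the natural map $C\to E_\rho HF^*(\xi)$ is bijective modulo $u$. By Nakayama's lemma it is surjective, and $C$ is generated by $\chi$ elements. As the target is free of rank $\chi$, the map is an isomorphism.

For $b=0$, all the terms are copies of $E^-QH^*(Y,\Fi_\nu)$. The map from $m$ to $m+a$ is the equivariant rotation map $S_{-a}\circ c$, which defines the action of $z^a$. The colimit is then the stated tensor product.

(2) For small $\eta$, the class $S_{-e_i}1_{\eta+e_i}\in E_{(\nu,b)}HF^*(\eta)\cong E^-QH^*(Y,\Fi_\nu)$ is the equivariant count of sections of the clutching bundle of $\Fi_{e_i}$, evaluated in the output fibre \cite{LJ20,RZ3}. By \eqref{eq:cap}, sections have energy at least $\lambda_i$. Those of energy $\lambda_i$ are the constant sections in $D_i$. They form an invariant family, which is regular because the vertical tangent bundle is $\mathcal O^{n-1}\oplus\mathcal O(-1)$. So they contribute $T^{\lambda_i}[D_i]$, where $[D_i]$ is the equivariant class.

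By monotonicity, sections of higher energy contribute only in cohomological degree zero. These terms are multiples of $1$ not involving $u$, and they vanish because $Q_{\Fi_{e_i}}=\mathrm{PD}[D_i]$. In equivariant cohomology $\sum_i\ip{e_i}{w}[D_i]=u\ip{\nu}{w}$. Therefore
\begin{equation}\label{eq:eqrel}
\sum_i\ip{e_i}{w}\,T^{-\lambda_i}S_{-e_i}1_{\eta+e_i}=u\ip{\nu}{w}\,1_\eta\qquad\text{in }E_{(\nu,b)}HF^*(\eta).
\end{equation}
By continuation this holds for all generic $\eta\in\sigma$.

Define $\Phi:\M_\xi\uu\to E_\rho HF^*(\xi)$ by $z^m\mapsto S_{-m}1_{\xi+m}$, using the unit of weight $(\nu+bm,b)$. Apply $S_{-m}$ to \eqref{eq:eqrel} at slope $\xi+m$ and weight $(\nu+bm,b)$. We get
\[\Phi(\partial_wW\cdot z^m)=u\ip{\nu+bm}{w}\,\Phi(z^m).\]
So $\Phi$ descends to the quotient in the statement. Modulo $u$, that quotient is $\M_\xi/(\partial W)\M_\xi$, and $\Phi$ is the isomorphism of Theorems~\ref{thm:main} and~\ref{thm:jac}. A $u$-adic iteration as in \eqref{eq:step} shows that the quotient is generated over $\K\uu$ by $\chi$ elements. It surjects onto a free module of rank $\chi$, so $\Phi$ is an isomorphism on it. By construction $\Phi$ commutes with continuation maps.
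\end{proof}

\section{Examples: resolutions of type $A$, negative line bundles, and a blow-up}\label{sec:ex}

\begin{ex}[The $A_{d-1}$-singularity]
The minimal resolution of $\C^2/(\Z/d)$ has rays $e_i=(i,1)$ for $0\le i\le d$, with $w^1=(1,0)$ and $w^2=(-1,d)$. For $v\in N_+$ put $\alpha_j=\ip{v}{w^j}$. By Corollary~\ref{cor:filt},
\[\dim\big(\FF_v^p\cap H^2(Y)\big)=d-1-\#\{i\in\Z:\ p\alpha_1<i<d-p\alpha_2\}.\]
The degree two part of $B$ has rank one, and each $x_ix_{i+1}$ generates it. For $0<i<d$, the relations $x_i\,\partial_wW=0$ give
\[x_{i-1}x_i\equiv x_ix_{i+1}\qquad\text{and}\qquad x_{i-1}x_i+x_i^2+x_ix_{i+1}\equiv0\qquad\text{modulo }\K_{>0}B .\]
So $x_i^2\ne0$ as well, and every monomial of degree two in $\I_0$ is non-zero in $\I_0/\J\I_0$. Monomials of higher degree vanish. If $\I_{pv}$ contains a monomial of degree one, it also contains one of degree two. Hence
\[1\in\FF_v^p\iff\text{there is no integer $i$ with }p\alpha_1<i<2d-p\alpha_2 .\]
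For $d=3$, the actions $A$ and $B$ of \cite[Sec.1.4]{RZ4} have $(\alpha_1,\alpha_2)=(3,3)$ and $(1,2)$. We recover the values recorded there: $\FF_A^{1/3}=\FF_A^{2/3}=H^2(Y)$, $\FF_A^1=H^*(Y)$, $\dim\FF_B^{1/2}=1$, and $\FF_B^1=\FF_B^{3/2}=H^2(Y)$.
\end{ex}

\begin{ex}[Negative line bundles]
Let $Y$ be the total space of $\mathcal O(-d)\to\PP^{n-1}$, where $1\le d<n$. The rays satisfy $e_1+\dots+e_n=de_0$. We have $\ip{e_0}{w^j}=1$, and $\ip{e_i}{w^j}=d\,\delta_{ij}$ for $i\ge1$. So $\I_0=z^{e_0}R$. In quantum cohomology $x_1=\dots=x_n=x$ and $x_0=-dx$, and
\[QH^*(Y)=\K[x]/\big(x^n-T^{\omega[\text{line}]}(-dx)^d\big).\]
Put $n_j=\lfloor p\ip{v}{w^j}\rfloor$. The module $z^{-e_0}\I_{pv}$ is spanned by the monomials $x_0^l\prod x_j^{l_j}$ with $l,l_j\ge0$ and $l+dl_j\ge n_j$ for all $j$. By Theorem~\ref{thm:filt},
\[\FF_v^p=\Ann(x^\ell),\qquad\text{where}\qquad\ell=\min_{l\in\Z_{\ge0}}\Big(l+\sum_{j=1}^n\max\big\{0,\lceil(n_j-l)/d\rceil\big\}\Big).\]
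This ideal has dimension $\min\{\ell,d\}$.
\end{ex}

\begin{ex}[Dependence on the K\"ahler class]
The dimension of $\FF_v^p$ is not determined by the fan. Let $Y=\mathrm{Bl}_{\mathrm{pt}}(\C\times\PP^1)$ be the Fano surface of \cite[Sec.7]{RZ4}, with rays
\[e_1=(1,0),\quad e_2=(0,1),\quad e_3=(1,1),\quad e_4=(0,-1).\]
Let $t_1$ and $t_3$ be the areas of $D_1$ and $D_3$. In $R$ we have $x_1x_2=T^{t_3}x_3$ and $x_3x_4=T^{t_1}x_1$. The ideal $\J$ is generated by $x_1+x_3$ and $x_2+x_3-x_4$. Hence
\[x_1^2=(T^{t_1}-T^{t_3})\,x_1\quad\text{in }QH^*(Y),\qquad\text{and}\qquad\dim QH^*(Y)/(x_1)=2 .\]
Here $\dim QH^*(Y)=3$, and $\FF_v^p=\Ann(x_1^{\lfloor pv_1\rfloor})$ for $v=(v_1,v_2)$ with $v_1>0$. In the monotone case $t_1=t_3$, the dimensions are $0$, $2$, $3$ and $SH^*(Y,\Fi_v)=0$, as found in \cite{RZ4}. For every other K\"ahler class the filtration stops at dimension $2$, and $SH^*(Y,\Fi_v)\cong\K$.
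\end{ex}

\end{document}
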